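# A short test-function proof of the fitness-valley crossing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esser and Kraut found the limiting law of the time and the trait at which a logistic birth–death population on a finite trait graph crosses a fitness valley. We give a short, self-contained proof. One explicit test function yields the time scale, the exponential law, its rate and the law of the winning trait. Two elementary a priori estimates control the errors. No coupling, branching-process theory or Poisson approximation is used.

## 1. The theorem

### Model

Let $V$ be a finite set of traits, $K$ a large parameter, and $\mu=K^{-1/\alpha}$ with $\alpha>0$. The population $N(t)\in\mathbb N_0^V$ is a Markov chain with generator $\mathcal L$. In state $n$, each individual of trait $v$

- dies at rate $D_v(n)=d_v+K^{-1}\sum_u c_{vu}n_u$;
- produces a clone at rate $(1-\mu)b_v$;
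- produces a mutant of trait $u\ne v$ at rate $\mu b_vm_{vu}$.

All parameters are nonnegative, $c_{vv}>0$, and $\sum_u m_{vu}\le1$. There is an edge $v\to u$ when $m_{vu}>0$.

Fix a set $S\subset V$ of *residents* and an equilibrium $\bar n\in(0,\infty)^S$ of
$$\dot x_v=G_v(x):=x_v\Big(b_v-d_v-\sum_{u\in S}c_{vu}x_u\Big),\qquad v\in S.$$
Put $f_v=b_v-d_v-\sum_{u\in S}c_{vu}\bar n_u$. A trait is *fit* if $f_v>0$ and *unfit* if $f_v<0$. Let $U$ be the set of unfit traits. Let $\ell(v)$ be the directed distance from $S$ to $v$, with the convention $\mu^\infty=0$. We assume:

**(H1)** $\bar n$ is asymptotically stable, $f_v\neq0$ for $v\notin S$, and $L>\alpha$ is an integer such that $\ell(w)\ge L$ for every fit $w$.

**(H2)** $N_S(0)/K$ lies in a fixed compact subset $Q$ of the basin of attraction of $\bar n$, and $N_v(0)\le K^{o(1)}(1+K\mu^{\ell(v)})$ for $v\notin S$.

**(H3)** No fit individual is alive at time $0$.

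Fix $\delta\in(0,1)$ with $\delta\le1/\alpha$, and set
$$M=\lceil K^\delta\rceil-1,\qquad \theta=K\mu^L .$$
Thus $\mu M\le1$, and $\theta$ is a negative power of $K$. Let $T$ be the first time a fit trait has $M$ individuals, and let $W$ be that trait. For fit $w$ define
$$R_w=\frac{f_w}{b_w}\sum_\gamma \bar n_{\gamma_0}\,\frac{\prod_{i=0}^{L-1}b_{\gamma_i}m_{\gamma_i\gamma_{i+1}}}{\prod_{i=1}^{L-1}|f_{\gamma_i}|},\qquad R=\sum_{w\text{ fit}}R_w, \tag{1}$$
where $\gamma$ runs over the paths of length $L$ from $S$ to $w$.

**Theorem 1.** *Assume (H1)–(H3). For every fit $w$ and every $\lambda>0$,*
$$\mathbb E\big[e^{-\lambda\theta T};\,W=w\big]\longrightarrow\frac{R_w}{\lambda+R}\qquad(K\to\infty). \tag{2}$$
*Suppose $R>0$. Then $(\theta T,W)$ converges in law to an independent pair: an exponential variable of rate $R$, and a trait with law $(R_w/R)_w$. With probability tending to one, $W$ is also the first trait at distance at least $\alpha$ to reach size $M$, and*
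$$N_S(T)/K=\bar n+o(1),\qquad N_v(T)\le K^{o(1)}(1+K\mu^{\ell(v)})\quad(v\ne W). \tag{3}$$

### Previous work

Bovier, Coquille and Smadi [2] proved the exponential law on a directed line. The case $L=1$ goes back to Champagnat [3] and Champagnat and Méléard [4]. The result for general finite graphs is the main theorem of Esser and Kraut [7, Theorem 2.7]. Their proof has four stages.

1. It finds the equilibrium sizes within distance $\alpha$ by inductive couplings with birth–death processes with immigration. This uses the main theorem of [5] and a large-deviation estimate from [4].
2. It splits the population beyond distance $\alpha$ by mutational path and approximates the mutant arrivals by thinned Poisson processes, using estimates from [2].
3. It computes the thinning probabilities from the law of a subcritical excursion.
4. It couples the fit mutants with supercritical branching processes.

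The later treatments I know, [8] and [1, Chapter 8 and §12.3], also work through subcritical excursions.

### What is new

The contribution is the proof in Sections 2–4, which needs none of these stages. Its tools are Dynkin's formula and the inequalities of Markov, Doob and Gronwall. It never determines the size of a valley population, and it treats traits inside and outside distance $\alpha$ alike. It therefore also allows more general initial states, and integer $\alpha$, which [2, 7] exclude.

Section 5 recovers the wording of [7, Theorem 2.7]. It also shows that the threshold printed there must be lowered when $\alpha<1$. Section 6 deduces the multi-scale limit theorem of [7].

The idea is to add up, over all living mutants, their chances of founding a successful colony of trait $w$. The sum is nearly $0$ before the crossing and nearly $\mathbf 1_{\{W=w\}}$ at the crossing. Only the residents contribute to its drift, which is therefore nearly the constant $\theta R_w$.

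First-step recursions for such chances are familiar in population genetics; see [10]. Proving metastability through a Poisson or resolvent equation is also an established method [9, 11]. Step 2 of Lemma 2 is the usual fluid-limit argument, as in [6].

**Conventions.** "Whp" means with probability tending to one, and $K$ is always large. The constants $C,\kappa>0$ do not depend on $K$ and may change from line to line. Estimates are uniform over initial states with a given $Q$ and a given factor $K^{o(1)}$ in (H2). Dynkin's formula is applied only at bounded times, to the chain stopped on leaving a finite set.

## 2. Confinement

Write $x(t)=N_S(t)/K$.

**Lemma 2.** *Assume (H1) and (H2). There are $\Lambda=K^{o(1)}$ and $\varepsilon_K\to0$ such that whp, for all $t\le T\wedge2\theta^{-2}$,*
$$N_v(t)\le\Lambda(1+K\mu^{\ell(v)})\qquad\text{for } v\in S\cup U, \tag{4}$$
$$|x(t)-\bar n|\le\varepsilon_K\qquad\text{if }t\ge\log K. \tag{5}$$

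*Proof. Step 1: a weighted population size.* For a constant $A\ge1$ let
$$y_v=\frac1{A+K(A\mu)^{\ell(v)}},\qquad Y(n)=\sum_{v\in S\cup U}y_vn_v .$$
Then $y_v\le1/A$. Along any edge $v\to u$ we have $\ell(u)\le\ell(v)+1$, so $\mu y_u\le y_v/A$. Before $T$, fit individuals produce mutants at total rate at most $C\mu M\le C$. Using $e^y-1\le y+y^2$ for $|y|\le1$, we get, before $T$,
$$\mathcal LY\le C(1+Y),\qquad 
\frac{\mathcal Le^Y}{e^Y}\le C+\sum_{v\in S\cup U}y_vn_v\Big[b_v-D_v+\frac{3b_v+D_v}{A}\Big]. \tag{6}$$

Consider states with $|n_S/K-\bar n|\le\varepsilon_0$ and $o(K)$ non-residents. Fix $A$ large and $\varepsilon_0$ small, so that in these states the bracket is at most $f_v/2<0$ for every $v\in U$. The resident terms are bounded, so in these states
$$\mathcal Le^Y\le(C-\kappa Y)e^Y\le C. \tag{7}$$

By (H2) we can choose $\Lambda_0=K^{o(1)}$ with $\Lambda_0\ge(1+Y(N(0)))\log^2K$. Let
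$$\zeta=T\wedge2\theta^{-2}\wedge\inf\{t:Y(N(t))>\Lambda_0\}.$$
Before $\zeta$ there are $O(\Lambda_0(1+K\mu)+M)=o(K)$ non-residents.

*Step 2: the residents.* We claim that for each $\varepsilon>0$ there is a constant $s$ such that whp $|x(t)-\bar n|\le\varepsilon$ for $s\le t\le\zeta$.

Let $\varphi_t$ be the flow of $G$. Choose a closed ball $B$ about $\bar n$, of radius $r\le\varepsilon$ and inside the basin, whose orbits stay within $\varepsilon/2$ of $\bar n$. Attraction is uniform on compact subsets of the basin. So for some $s>0$, the set $\varphi_s(Q\cup B)$ lies within $r/2$ of $\bar n$.

Start with $x(0)\in Q\cup B$. Stop at $s\wedge\zeta$, or earlier if $|x(t)-\varphi_t(x(0))|>r/2$. Until then, $x$ makes jumps of size $1/K$ at rate $O(K)$ and has drift $G(x)+o(1)$. If $\mathcal M$ is a coordinate of its stopped martingale part, then $\exp(\pm\sqrt K\mathcal M_t-Ct)$ is a supermartingale. Hence $\sup|\mathcal M|\le K^{-1/4}$ for all coordinates, except with probability $O(e^{-K^{1/4}})$.

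On that event Gronwall's inequality gives $|x(t)-\varphi_t(x(0))|=o(1)$ up to and including the stopping time. So there is no early stop, and $x(s)\in B$ if $s\le\zeta$. Repeat this on successive intervals of length $s$. A union bound over $O(\theta^{-2})$ intervals proves the claim.

*Step 3: $Y$ stays below $\Lambda_0$.* Take the $s$ belonging to $\varepsilon_0$. The first bound in (6) gives $\mathbb E\,Y(N(s\wedge\zeta))\le C(1+Y(N(0)))$. So whp $Y(N(s\wedge\zeta))\le\Lambda_0/2$.

If $s<\zeta$, run on until $\zeta$ or until $|x-\bar n|>\varepsilon_0$. By Step 2, whp the latter does not occur. By (7), Dynkin's formula and Markov's inequality, the probability of going from $Y\le\Lambda_0/2$ to $Y>\Lambda_0$ in this period is at most
$$(e^{\Lambda_0/2}+C\theta^{-2})\,e^{-\Lambda_0}\to0.$$
Thus whp $\zeta=T\wedge2\theta^{-2}$, and (4) holds with $\Lambda=A^{|V|}\Lambda_0$. Letting $\varepsilon\to0$ slowly in Step 2 gives (5). ∎

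Let $X$ be the total number of fit individuals, and let $I_w=\mu\sum_v b_vm_{vw}n_v$ be the rate at which mutants of trait $w$ are born. The parent of a fit mutant is at distance at least $L-1$. So (4) implies
$$I_w\le C\big(\Lambda(\mu+\theta)+\mu X\big)\le C\big(\log^{-2}K+\mu X\big)\qquad(w\text{ fit}). \tag{8}$$
Under (H3), therefore, whp no fit individual is born by time $\log K$.

Call a state *good* if it satisfies the bounds in (4) and (5) and every fit trait has fewer than $M$ individuals. Uniformly over good states,
$$D_v=b_v-f_v+o(1). \tag{9}$$
Since $\theta\log K\to0$, we may **restart the clock at time $\log K$ and assume that $N(0)$ is good and $X(0)=0$.** Put
$$\tau=\theta^{-2}\wedge\inf\{t:N(t)\text{ is not good}\}.$$
By Lemma 2, whp $\tau=T\wedge\theta^{-2}$.

## 3. The fit traits

It is convenient to stop slightly before $T$, while mutations from fit parents are still negligible. Let
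$$M'=\lceil M/\log^2K\rceil,\qquad \sigma=\tau\wedge\inf\{t:X(t)\ge M'\}.$$
Before $\sigma$, both $\mu X$ and the rates $I_w$ in (8) are $O(\log^{-2}K)$.

**Lemma 3.**

(a) *From any good initial state, $\mathbb E\int_0^\tau\mathbf 1_{\{X>0\}}\,dt\le C\log K$.*

(b) *Whp at most one fit trait is present at time $\sigma$.*

(c) *Whp $\tau-\sigma\le\sqrt{\log K}$, and every fit trait absent at time $\sigma$ has at most $K^{o(1)}$ individuals at time $\tau$.*

*Proof.* For fit $w$ let $g_w(n)=\log(a+n_w)$, where $a$ is a large constant. In a good state with $n_w=k$,
$$k\Big(\frac{(1-\mu)b_w}{a+k+1}-\frac{D_w}{a+k-1}\Big)\le\mathcal Lg_w\le\frac{b_wk+I_w}{a+k}.$$
By (8), (9) and $f_w>0$, we can fix $a$ so that
$$\kappa\mathbf 1_{\{n_w>0\}}\le\mathcal Lg_w\le C. \tag{10}$$

(a) Dynkin's formula gives $\kappa\,\mathbb E\int_0^\tau\mathbf 1_{\{N_w>0\}}dt\le\log(a+M)$. Sum over $w$.

(b) For two fit traits to be present, a fit mutant must have been born while $X>0$. By (a), the expected number of such births up to $\sigma$ is $O(\log^{-2}K\cdot\log K)\to0$.

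(c) We may assume $\sigma<\tau$. Condition on the past at $\sigma$. By (b) we may assume $N_w(\sigma)=X(\sigma)=M'$ for some $w$. Let $\tau'$ be the minimum of $\tau$ and the next time that $N_w=0$. We have $g_w(N(\tau'))\le\log(a+M)$, and $g_w(N(\tau'))=\log a$ if $\tau'<\tau$. So the lower bound in (10) gives
$$\kappa\,\mathbb E(\tau'-\sigma)+\mathbb P(\tau'<\tau)\log\frac{a+M}{a}\le\log\frac{a+M}{a+M'}\le2\log\log K.$$
Thus whp $\tau'=\tau$. For any other fit $u$, the upper bound in (10) gives
$$\mathbb E\log(1+N_u(\tau')/a)\le C\,\mathbb E(\tau'-\sigma)\le C\log\log K.$$
By Markov's inequality, whp $\tau-\sigma\le\sqrt{\log K}$ and $N_u(\tau)\le ae^{\sqrt{\log K}}$. ∎

## 4. Proof of Theorem 1

**The test function.** Set
$$\omega_v=\begin{cases}\mu^{L-\ell(v)}&\text{if }\ell(v)<L,\\ 1&\text{if $v$ is fit},\\ \sqrt\mu&\text{otherwise.}\end{cases}$$
Write $v\Rightarrow u$ for an edge with $\ell(u)=\ell(v)+1\le L$ whose endpoint $u$ is fit if $\ell(u)=L$. For every edge $v\to u$ with $v\in S\cup U$,
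$$\mu\omega_u=\omega_v\ \text{ if }v\Rightarrow u,\qquad \mu\omega_u\le\sqrt\mu\,\omega_v\ \text{ otherwise.} \tag{11}$$

Fix a fit trait $w$ and a small real number $\eta$ of either sign. Put $h_w=\min(1,f_w/b_w+\eta)>0$. Put $h_u=0$ for residents and for the other fit traits. For $v\in U$ define $h_v$ by
$$|f_v|\,h_v=\eta+b_v\sum_{u:\,v\Rightarrow u}m_{vu}h_u. \tag{12}$$
This recursion is well founded, because $\Rightarrow$ increases $\ell$. The number
$$R_w(\eta)=\sum_{v\in S}\bar n_vb_v\sum_{u:\,v\Rightarrow u}m_{vu}h_u$$
is continuous in $\eta$. The $\Rightarrow$-paths from $S$ to $w$ are exactly the paths of length $L$, so expanding (12) gives $R_w(0)=R_w$.

Now fix $\eta\ne0$ and define, with $0^0=1$,
$$\boxed{\,H(n)=1-(1-h_w)^{n_w}+\sum_{v\in U}\omega_vh_vn_v.\,}$$
By (4), $\omega_vn_v\le\Lambda(\sqrt\mu+\theta)\to0$ for $v\in U$. Hence, in good states and their neighbours,
$$H(n)=1-(1-h_w)^{n_w}+o(1). \tag{13}$$

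**Its drift.** Before $\sigma$, four kinds of event contribute to $\mathcal LH$.

1. Clonal births and deaths of $v\in U$ contribute $\omega_vn_v(f_vh_v+o(1))$, by (9).

2. Mutant births from $v\in S\cup U$ contribute, by (11),
$$\mu b_vn_v\sum_um_{vu}\omega_uh_u=\omega_vn_v\Big(b_v\sum_{u:\,v\Rightarrow u}m_{vu}h_u+o(1)\Big).$$
The left side is exact when $n_w=0$. When $n_w>0$ the error is at most $I_w=O(\log^{-2}K)$.

3. Mutant births from fit parents contribute $O(\mu X)=O(\mathbf 1_{\{X>0\}}\log^{-2}K)$.

4. Clonal births and deaths of $w$ contribute $\Delta=0$ if $n_w=0$, and otherwise
$$\Delta=n_wh_w(1-h_w)^{n_w-1}\big[(1-\mu)b_w(1-h_w)-D_w\big].$$
If $h_w<1$, the bracket is $-b_w\eta+o(1)$ by (9). If $h_w=1$, then $\eta>0$ and the bracket is $-D_w$. In both cases $\eta\Delta\le0$.

For residents, $\omega_vn_v=\theta(\bar n_v+o(1))$. Adding the four contributions and using (12),
$$\mathcal LH=\theta\big(R_w(\eta)+o(1)\big)-\sum_{v\in U}\omega_vn_v\big(\eta+o(1)\big)+\Delta+O\big(\mathbf 1_{\{X>0\}}\log^{-2}K\big).$$
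The two middle terms are nonpositive if $\eta>0$ and nonnegative if $\eta<0$. This is why the sizes of the valley populations are not needed. By (13), $\theta H=o(\theta)+O(\theta\mathbf 1_{\{X>0\}})$. So for $\eta>0$,
$$(\mathcal L-\lambda\theta)H\le\theta\big(R_w(\eta)+o(1)\big)+O\big(\mathbf 1_{\{X>0\}}\log^{-2}K\big), \tag{14}$$
and the reverse inequality holds for $\eta<0$.

**Dynkin's formula.** Apply it to $e^{-\lambda\theta t}H(N(t))$ at time $\sigma$. We have $H(N(0))=o(1)$, and by Lemma 3(a) the last term of (14) contributes $O(1/\log K)$. For $\eta>0$ this gives
$$\mathbb E\big[e^{-\lambda\theta\sigma}H(N(\sigma))\big]\le\frac{R_w(\eta)}\lambda\big(1-\mathbb Ee^{-\lambda\theta\sigma}\big)+o(1), \tag{15}$$
and the reverse for $\eta<0$.

Whp $\tau=T\wedge\theta^{-2}$ and the conclusions of Lemma 3(b),(c) hold. In particular $\theta(\tau-\sigma)=o(1)$. On this event there are two cases.

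- If $T>\theta^{-2}$, both $e^{-\lambda\theta\sigma}$ and $e^{-\lambda\theta T}$ are $o(1)$.
- If $T\le\theta^{-2}$, then $\tau=T$ and $X(\sigma)=M'$. By (b) and (c), these $M'$ individuals all have trait $W$. Since $M'\to\infty$, (13) gives $H(N(\sigma))=\mathbf 1_{\{W=w\}}+o(1)$.

Put $\phi_w=\mathbb E[e^{-\lambda\theta T};W=w]$ and $\phi=\sum_w\phi_w=\mathbb Ee^{-\lambda\theta T}$. As $H(N(\sigma))$ is bounded, the two expectations in (15) are $\phi_w+o(1)$ and $\phi+o(1)$. Let $K\to\infty$, and then let $\eta\to0$ from each side. We obtain
$$\lambda\phi_w=R_w(1-\phi)+o(1).$$
Summing over $w$ gives $1-\phi\to\lambda/(\lambda+R)$, and (2) follows.

If $R>0$, the continuity theorem for Laplace transforms gives the joint limit law. In particular, whp $T\le\theta^{-2}$. By (4), unfit traits at distance at least $\alpha$ then have size at most $2\Lambda<M$ up to time $T$. Finally, (3) follows from Lemma 2 and Lemma 3(c). ∎

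## 5. The statement of Esser and Kraut

We check that Theorem 1 contains [7, Theorem 2.7]. Take $L=L(S)$, the distance to the nearest fit trait.

**Initial states.** An "asymptotic ESC" in [7] has $L(S)>\alpha$, $N_v(0)\asymp K\mu^{\ell(v)}$ for $\ell(v)<\alpha$, and $N_v(0)=0$ otherwise. This gives (H3) and the size bounds in (H2).

The basin condition in (H2) makes explicit how stability is used in [7]: the proof of their Lemma 4.1 starts from the convergence of the residents to $\bar n$. The condition is automatic if $\bar n$ attracts the positive orthant.

Under merely local stability the condition cannot be dropped. Take three residents with $b-d=(4,3,4)$ and competition rows $(1,3,0)$, $(1,1,1)$, $(2,0,2)$. The unique positive equilibrium $(1,1,1)$ is stable, with characteristic polynomial $z^3+4z^2+2z+2$. But $(4,0,0)$ is stable too, and a further trait can be fit at the first equilibrium and unfit at the second.

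**The stopping time.** Their $T^K_{\rm fix}$ is the first time a trait at distance greater than $\alpha$ has $\log(1+N_v)/\log K\ge1/\alpha$. For $\alpha>1$, take $\delta=1/\alpha$. Theorem 1 says that whp $T^K_{\rm fix}=T$ and the trait that triggers it is $W$.

For $\alpha<1$ the printed threshold $K^{1/\alpha}$ is much larger than $K$ and is not reached on this time scale. Indeed, the total size $Z$ satisfies
$$\mathcal L2^Z\le2^Z(CZ-\kappa Z^2/K)\le e^{CK}.$$
So the threshold is reached by time $t$ with probability at most $(1+t)e^{CK}2^{-K^{1/\alpha}}$, which tends to zero for $t$ polynomial in $K$. Theorem 1, with any $\delta\in(0,1)$, gives the corrected statement.

**The rate.** For the vertices of a path with $\alpha<\ell(v)<L$, the formula of [7] has the factor
$$\sum_{k\ge1}\frac{(2k)!}{(k-1)!(k+1)!}\rho^k(1-\rho)^{k+1},\qquad \rho=\frac{b_v}{2b_v+|f_v|},$$
where (1) has $b_v/|f_v|$. All other factors agree. The series is the derivative at $z=1$ of the Catalan generating function $\big(1-\sqrt{1-4\rho(1-\rho)z}\big)/(2\rho z)$. It therefore equals $\rho/(1-2\rho)=b_v/|f_v|$, as also noted in [8].

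**The exponential bounds.** In [7] convergence is expressed by trapping $\theta T^K_{\rm fix}$ between exponential variables $E_-$ and $E_+$. By Skorokhod's representation, realise the processes so that $\theta T^K_{\rm fix}\to E$ almost surely, with $E$ exponential of rate $R$. Then $E/(1+\varepsilon)\le\theta T^K_{\rm fix}\le E/(1-\varepsilon)$ whp.

The printed statement gives $E_\pm$ the rates $R(1\pm c\varepsilon)$, in the opposite order, and asks for probability at least $1-c\varepsilon$. This also follows, with $c=1$ and $\varepsilon<1/4$. The variable $\xi=e^{-RE}$ is uniform on $(0,1)$, so
$$E_\pm=-\frac{\log\big((\xi\mp\varepsilon/2)\bmod1\big)}{R(1\pm\varepsilon)}$$
have the required laws. Since $|\xi^{1\pm\varepsilon}-\xi|\le\varepsilon/(e(1-\varepsilon))<\varepsilon/2$, we have $E_-<E<E_+$ whenever $\varepsilon/2<\xi<1-\varepsilon/2$.

## 6. The multi-scale limit

Esser and Kraut combine their crossing theorem with the $\log K$-scale theorem of [5] to obtain a limiting jump process [7, Theorem 2.11]. For completeness we make the same deduction. This is the only place where [5] is used.

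Assume, as in [7], that $\alpha\notin\mathbb N$. Call $S$ an *ESC of degree* $L(S)$ if it has a stable coexistence equilibrium $\bar n(S)$, all non-residents have nonzero fitness, and $L(S)>\alpha$. Write $\beta^K_v=\log(1+N_v)/\log K$.

We use [5] in the form stated in [7, Theorems A.2 and A.3]. Suppose $\beta^K(0)\to\tilde\beta$. An explicit algorithm defines a deterministic path $\beta(t)$ from the initial values $\max_u(\tilde\beta_u-\operatorname{dist}(u,v)/\alpha)_+$. Unless the algorithm terminates, $\beta^K(t\log K)\to\beta(t)$ in probability, locally uniformly in $t$. Between invasion times, $N(t\log K)/K$ converges to the equilibrium of the current residents.

Fix $L>\alpha$, and take $\delta$ as in Section 5. The hypotheses of [7, Theorem 2.11] are as follows.

- For each ESC $S$ of degree at most $L$ and each nearest fit trait $w$, start the algorithm from $\tilde\beta_w=\delta$ and $\tilde\beta_v=(1-\ell(v)/\alpha)_+$ for $v\ne w$. It does not terminate, and after finitely many steps it rests at $(1-\operatorname{dist}(S',v)/\alpha)_+$ for an ESC $S'=S'(S,w)$.
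- Consider the chain that moves from $S$ to $S'(S,w)$ with probability $R_w/R$, computed at $S$ with $L(S)$. From degree $L$, it almost surely returns to degree at least $L$.

**Corollary 4.** *Start from an ESC of degree at least $L$, under (H2) and (H3). Then $(N(t/(K\mu^L))/K)_{t>0}$ converges in finite-dimensional distributions to $(\bar n(S_t))_{t>0}$. The process $S_t$ leaves an ESC $S$ of degree $L$ at rate $R(S)$ and jumps to the chain's next state of degree at least $L$. States of higher degree are absorbing.*

*Proof.* Consider one crossing from $S$. By (3), every subsequential limit of $\beta^K(T)$ gives the algorithm the initial values in the first hypothesis, with $w=W$. So after a further constant multiple of $\log K$, whp (H2) holds for $S'=S'(S,W)$.

Now apply Lemma 2 and Lemma 3(a) to $S'$, with $\lfloor\alpha\rfloor+1$ in place of $L$. Neither uses (H3). By [5], whp no trait fit for $S'$ reaches $M$ within any fixed multiple of $\log K$. Hence, with probability $1-O(1/t)-o(1)$, a good state with $X=0$ is reached within time $t\log K$. There (H2) and (H3) hold, and Theorem 1 applies again. These delays vanish on the scale $1/(K\mu^L)$.

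By the strong Markov property, any finite number of successive ESCs and rescaled holding times converge jointly. The ESCs follow the chain above. The holding time at $S$ tends to $0$ if $L(S)<L$, and to an independent exponential variable of rate $R(S)$ if $L(S)=L$. If $L(S)>L$ it tends to infinity, by (2) with $R=0$.

By the second hypothesis, the limit passes any fixed $t>0$ in finitely many steps. Almost surely $t$ is not a jump time. Lemma 2 then identifies the limit of $N/K$ at that time as $\bar n(S_t)$. ∎

## References

1. A. Bovier, A. Kraut, *Stochastic individual-based models*, lecture notes, arXiv:2607.11520 (2026).
2. A. Bovier, L. Coquille, C. Smadi, Crossing a fitness valley as a metastable transition in a stochastic population model, *Ann. Appl. Probab.* 29 (2019), 3541–3589.
3. N. Champagnat, A microscopic interpretation for adaptive dynamics trait substitution sequence models, *Stoch. Process. Appl.* 116 (2006), 1127–1160.
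4. N. Champagnat, S. Méléard, Polymorphic evolution sequence and evolutionary branching, *Probab. Theory Relat. Fields* 151 (2011), 45–94.
5. L. Coquille, A. Kraut, C. Smadi, Stochastic individual-based models with power law mutation rate on a general finite trait space, *Electron. J. Probab.* 26 (2021); arXiv:2003.03452.
6. R. W. R. Darling, J. R. Norris, Differential equation approximations for Markov chains, *Probab. Surveys* 5 (2008), 37–79.
7. M. Esser, A. Kraut, A general multi-scale description of metastable adaptive motion across fitness valleys, arXiv:2112.12675. Numbering follows the arXiv version.
8. M. Esser, A. Kraut, Crossing a fitness valley in a changing environment: with and without pit stop, arXiv:2503.19766 (2025).
9. C. Landim, D. Marcondes, I. Seo, A resolvent approach to metastability, arXiv:2102.00998 (2021).
10. J. Schweinsberg, The waiting time for $m$ mutations, arXiv:0802.3485 (2008).
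11. I. Seo, Analysis of metastable behavior via solutions of Poisson equations, arXiv:1905.00743 (2019).
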